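\documentclass[12pt,a4paper]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=2.5cm]{geometry}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\DeclareMathOperator{\ex}{ex}
\numberwithin{equation}{section}

\title{Making $K_{r+1}$-Free Graphs $r$-partite\\ Above the Andr\'asfai--Erd\H{o}s--S\'os Density}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Kor\'andi, Roberts and Scott showed that among the $K_{r+1}$-free graphs with $n$ vertices and at least $\ex(n,K_{r+1})-t$ edges, a pentagonal Tur\'an graph is farthest from being $r$-partite, provided that $t\le r^{-60}n^2$. We prove this for all $r\ge2$, all $n$, and all graphs with at least $\frac{3r-4}{3r-1}\cdot\frac{n^2}{2}$ edges. For $r\geq 3$ this threshold is best possible up to an additive constant depending on $r$.
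\end{abstract}

\section{Introduction}

For a graph $G$, let $D_r(G)$ be the least number of edges whose deletion leaves an $r$-partite graph. A conjecture of Erd\H{o}s says that $D_2(G)\le n^2/25$ for triangle-free graphs on $n$ vertices; see \cite{BCL} for partial results. In the dense case much more is known.

\begin{theorem}[Erd\H{o}s, Gy\H{o}ri and Simonovits \cite{EGS}]\label{egs}
If $G$ is a triangle-free graph with $n$ vertices and $e(G)\ge n^2/5$, then some $n$-vertex blow-up $H$ of $C_5$ has $e(H)\ge e(G)$ and $D_2(H)\ge D_2(G)$.
\end{theorem}

For larger cliques, F\"uredi \cite{Fur} proved that a $K_{r+1}$-free graph with at least $\ex(n,K_{r+1})-t$ edges has $D_r(G)\le t$. Hu, Lidick\'y, Martins, Norin and Volec \cite{HLMNV} strengthened this bound using flag algebras. When $t/n^2$ is small, the correct order of magnitude is $t^{3/2}/n$, as shown by Roberts and Scott \cite{RS}, and the leading constant is also known.

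\begin{theorem}[Balogh, Clemen, Lavrov, Lidick\'y and Pfender \cite{BCLLP}]\label{bcllp}
Let $r\ge2$, $n\ge3r^2$ and $0\le\alpha\le10^{-7}r^{-12}$. Every $K_{r+1}$-free graph $G$ with $n$ vertices and $e(G)\ge\ex(n,K_{r+1})-\alpha n^2$ satisfies
\[
D_r(G)\le\Big(\frac{2r}{3\sqrt3}+30r^3\alpha^{1/6}\Big)\alpha^{3/2}n^2 .
\]
\end{theorem}

The same authors conjectured that for small $\alpha$ the worst case is a blow-up of $K_{r-2}\otimes C_5$, where $\otimes$ denotes the complete join. Name the classes of such a blow-up $X,Y_1,Z_1,Z_2,Y_2$ around the pentagon and $Z_3,\dots,Z_r$ on the clique; empty classes are allowed. Following \cite{KRS}, it is a \emph{pentagonal Tur\'an graph} with parameters $(x,y)$ if
\[
|X|=x\le y=|Y_1|=|Y_2|\le|Z_i|\quad\text{for all }i,
\]
and the numbers $n_1=x+y+|Z_1|$, $n_2=x+y+|Z_2|$, $n_3=|Z_3|,\dots,n_r=|Z_r|$ differ by at most one. Note that $\sum_i n_i=n+x$. The conjecture was confirmed in the following form.

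\begin{theorem}[Kor\'andi, Roberts and Scott \cite{KRS}]\label{krs}
For every $r\ge2$ there is $\delta_r>0$ such that for every $K_{r+1}$-free graph $G$ with $n$ vertices and $e(G)\ge\ex(n,K_{r+1})-\delta_rn^2$, some $n$-vertex pentagonal Tur\'an graph $G^*$ has $e(G^*)\ge e(G)$ and $D_r(G^*)\ge D_r(G)$.
\end{theorem}

Their proof gives $\delta_r=r^{-60}$. We determine the range in which this conclusion holds.

\begin{theorem}\label{main}
Let $r\ge2$ and $n\ge1$. Let $G$ be a $K_{r+1}$-free graph on $n$ vertices with
\begin{equation}\label{threshold}
e(G)\ge\frac{3r-4}{3r-1}\cdot\frac{n^2}{2}=\Big(1-\frac1r\Big)\frac{n^2}{2}-\frac{n^2}{2r(3r-1)} .
\end{equation}
Then some $n$-vertex pentagonal Tur\'an graph $G^*$ has $e(G^*)\ge e(G)$ and $D_r(G^*)\ge D_r(G)$. Its parameters can be chosen with $x+4y\le 5n/(3r-1)$.
\end{theorem}

For $r=2$, condition \eqref{threshold} reads $e(G)\ge n^2/5$, so we recover Theorem~\ref{egs} in its full range. The fraction $\frac{3r-4}{3r-1}$ is the one in the theorem of Andr\'asfai, Erd\H{o}s and S\'os \cite{AES}, by which a $K_{r+1}$-free graph of minimum degree above $\frac{3r-4}{3r-1}n$ is $r$-partite.

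Optimizing over $x$ and $y$ gives the sharp relation between $e(G)$ and $D_r(G)$. For $0\le\theta\le1$ put
\[
\alpha_r(\theta)=\frac{\theta^2\big(3-2\theta+\frac{r-1}{2r}\theta^2\big)}{(2r+(r-1)\theta^2)^2},
\qquad
\beta_r(\theta)=\frac{\theta^3}{(2r+(r-1)\theta^2)^2}.
\]
As $\theta$ goes from $0$ to $1$, these increase from $0$ to $\frac1{2r(3r-1)}$ and $\frac1{(3r-1)^2}$, respectively.

\begin{corollary}\label{curve}
Let $r\ge2$ and $0\le\theta\le1$. Every $K_{r+1}$-free graph $G$ with $n$ vertices and $e(G)\ge\big(\frac{r-1}{2r}-\alpha_r(\theta)\big)n^2$ satisfies $D_r(G)\le\beta_r(\theta)n^2$. If $\theta$ is rational, then for infinitely many $n$ some such graph has equality in both inequalities.
\end{corollary}

We can also remove the restriction on $\alpha$ from Theorem~\ref{bcllp} and improve its error term.

\begin{corollary}\label{error}
Let $r\ge2$, $n\ge3r^2$ and $\alpha\ge0$. Every $K_{r+1}$-free graph $G$ with $n$ vertices and $e(G)\ge\ex(n,K_{r+1})-\alpha n^2$ satisfies
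\[
D_r(G)\le\Big(\frac{2r}{3\sqrt3}+9r^2\alpha^{1/2}\Big)\alpha^{3/2}n^2 .
\]
\end{corollary}

The error term has the right order, since $\beta_r=\frac{2r}{3\sqrt3}\alpha_r^{3/2}+\frac{4r^2}{9}\alpha_r^2+O(r^3\alpha_r^{5/2})$. Two simple examples show that Theorem~\ref{main} cannot be extended.

\begin{theorem}\label{sharp}
\begin{enumerate}
\item[(a)] For $r\ge3$ and $n\ge18r$ there is a $K_{r+1}$-free graph $G$ with $n$ vertices and $e(G)\ge\frac{3r-4}{3r-1}\cdot\frac{n^2}{2}-80-\frac r8$ such that $D_r(G)>D_r(G^*)$ for every $n$-vertex pentagonal Tur\'an graph $G^*$.
\item[(b)] For $r\ge4$ and $5r\mid n$ there is a $K_{r+1}$-free graph $G$ with $n$ vertices and $e(G)=\ex(n,K_{r+1})-\frac{2n^2}{5r^2}$ such that no $n$-vertex blow-up $H$ of $K_{r-2}\otimes C_5$ has both $e(H)\ge e(G)$ and $D_r(H)\ge D_r(G)$.
\end{enumerate}
\end{theorem}

Thus, for $r\ge3$ and large $n$, Theorem~\ref{krs} holds for every $\delta_r<\frac1{2r(3r-1)}$ and fails for every $\delta_r>\frac1{2r(3r-1)}$. If all blow-ups of $K_{r-2}\otimes C_5$ are allowed, as in the conjecture from \cite{BCLLP}, the largest admissible $\alpha$ lies between $\frac1{2r(3r-1)}$ and $\frac2{5r^2}$ for $r\ge4$. We do not determine the extremal graphs below the threshold \eqref{threshold}. For $r=2$ that problem contains the conjecture of Erd\H{o}s.

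Like the proofs in \cite{EGS,KRS}, ours starts from an optimal partition and a matching inside its classes. From \cite{KRS} we also take the use of a vertex with the most neighbors in its own class, and, as in \cite{BCLLP}, we count the non-neighbors of a copy of $K_r$. The new ingredient is Lemma~\ref{key}, which replaces the direct count of missing edges by a minimization over vertex weights, in the spirit of Zykov \cite{Zyk} and of Motzkin and Straus \cite{MS}.

Section~\ref{secmain} contains the proof of Theorem~\ref{main}. The corollaries are derived in Section~\ref{seccor}, and the examples for Theorem~\ref{sharp} are in Section~\ref{secsharp}.

\section{Proof of Theorem~\ref{main}}\label{secmain}

Throughout this section $G$ is $K_{r+1}$-free, and $a_+=\max\{a,0\}$. A \emph{weighting} is a function $w\colon V(G)\to[0,\infty)$. We write $w(U)=\sum_{v\in U}w(v)$ and $|w|=w(V(G))$. A pair $uv$ has weight $w(u)w(v)$, and $e(w)$ is the total weight of the edges. For $\mu>0$ let
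\[
F_\mu(w)=|w|^2-2e(w)-2\mu|w|+r\mu^2 .
\]
We write $F_\mu(G)$ when $w\equiv1$. The following lemma lets us evaluate $D_r$ on our examples; compare \cite[Theorem 7]{EGS}.

\begin{lemma}\label{blowup}
Let $J$ be a graph with $\chi(J)\ge r+j$, and let $H$ be a blow-up of $J$ with at least $b\geq1$ edges between any two adjacent classes. Then $D_r(H)\ge jb$.
\end{lemma}
\begin{proof}
Fix an $r$-coloring of $H$ and pick a random vertex from each class. The resulting copy of $J$ has at least $j$ monochromatic edges, and it contains any given edge of $H$ with probability at most $1/b$.
\end{proof}

Deleting the edges between $X$ and $Y_1$ makes a pentagonal Tur\'an graph $G^*$ $r$-partite. Hence Lemma~\ref{blowup} and a direct count give
\begin{equation}\label{pent}
D_r(G^*)=xy,\qquad n^2-2e(G^*)=\sum_{i=1}^rn_i^2-x^2+2y^2-4xy .
\end{equation}

We now fix a partition $V(G)=V_1\cup\dots\cup V_r$ and a set $S\subseteq V(G)$ spanning no $K_r$. Edges and cliques contained in one class are called \emph{internal}. Let $G_0$ be $G$ with the internal edges deleted. Let $h(v)$ be the total weight of the vertices not adjacent to $v$ in $G_0$, including $v$ itself. Let $M(w)$ be the total weight of the non-edges between different classes, and put
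\[
Q_\mu(w)=\sum_{i=1}^r(w(V_i)-\mu)^2+2M(w)=\sum_vw(v)h(v)-2\mu|w|+r\mu^2 .
\]
Then $\partial Q_\mu/\partial w(v)=2(h(v)-\mu)$. Also, $Q_\mu(w)-F_\mu(w)$ is twice the weight of the internal edges.

A \emph{configuration} $(w,p,c)$ consists of weightings $w$ and $p$, and a number $c(C)\ge0$ for each internal clique $C$ with $|C|\ge2$, subject to two conditions.
\begin{itemize}
\item $p$ vanishes outside $S$, and $p(V_1),\dots,p(V_r)$ have a common value, denoted by $\Delta$.
\item $w(v)\ge\max\{p(v),\gamma(v)\}$ for every $v$, where $\gamma(v)=\sum_{C\ni v}c(C)$.
\end{itemize}
Put $k_i=\sum_{C\subseteq V_i}(|C|-1)c(C)$, and call $k=\sum_ik_i$ the \emph{value} of $c$. Note that $\gamma(V_i)\le2k_i$. A vertex $v$ is \emph{free} if $w(v)>\max\{p(v),\gamma(v)\}$, and a class is \emph{full} if it has no free vertex.

The next lemma is a weighted form of a folklore fact, also used in \cite{BCLLP,KRS}.

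\begin{lemma}\label{folk}
Every configuration satisfies $M(w)\ge\Delta^2$.
\end{lemma}
\begin{proof}
Assume $\Delta>0$, and pick a vertex from each class independently, with distribution $p/\Delta$. The chosen vertices lie in $S$, so two of them are non-adjacent. The expected number of non-adjacent pairs is $M(p)/\Delta^2$, and therefore $M(w)\ge M(p)\ge\Delta^2$.
\end{proof}

Our main tool is the following strengthening. Let
\[
\psi_\mu(k,\Delta)=2\mu k-k^2-2k\Delta+2\Delta^2-\tfrac12(k-\Delta)_+^2 .
\]

\begin{lemma}\label{key}
For every $\mu>0$, every configuration satisfies $Q_\mu(w)\ge\psi_\mu(k,\Delta)$.
\end{lemma}
\begin{proof}
Let $\Phi=Q_\mu(w)-\psi_\mu(k,\Delta)$. By Lemma~\ref{folk}, $\Phi\ge\sum_i(w(V_i)-\mu)^2-\mu^2$. The configurations form a closed cone, on which $p$ and $c$ are bounded in terms of $w$, so $\Phi$ attains its minimum. Suppose that the minimum is negative, and take a minimizer with as few free vertices as possible. Lemma~\ref{folk} shows that $k>0$. Put
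\[
d_i=\mu-w(V_i),\qquad s=\sum_id_i=r\mu-|w|,\qquad \nu=\mu-\Delta,\qquad \tau=\Delta+\tfrac12(k-\Delta)_+ .
\]
Then $\partial\psi_\mu/\partial k=2(\mu-k-\tau)$ and $2\tau\ge k+\Delta$.

Multiplying $w$, $p$ and $c$ by $\lambda>0$ turns $\Phi$ into $r\mu^2-2\mu(|w|+k)\lambda+B\lambda^2$, where $B$ does not depend on $\lambda$. This is minimal at $\lambda=1$, so $B=\mu(|w|+k)$ and $\Phi=\mu(s-k)$. Thus
\begin{equation}\label{sk}
s<k .
\end{equation}
Scaling down $c$ alone does not change $Q_\mu$, so $\partial\psi_\mu/\partial k\ge0$. Thus
\begin{equation}\label{nu}
\nu\ge k+\tau-\Delta\ge k .
\end{equation}
We will contradict \eqref{sk}.

Let $Z$ be the set of free vertices. The weight of $z\in Z$ can be changed in both directions, so $h(z)=\mu$. If $z,z'\in Z$ are distinct and non-adjacent in $G_0$, then $Q_\mu$ changes linearly as weight is moved from $z'$ to $z$. By minimality it stays constant, and we could move weight until $z'$ is no longer free. Hence $Z$ is a clique in $G_0$. If $q$ classes are full, then $Z$ consists of one vertex from each of the other $r-q$ classes.

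For a clique $C\subseteq V_i$, let $b(C)$ be the number of vertices of $Z\setminus V_i$ with a non-neighbor in $C$. If $z\in Z\cap V_j$, then $h(z)=\mu$ says that $d_j$ is the weight of the non-neighbors of $z$ outside $V_j$. Since $w\ge\gamma$, this gives
\begin{equation}\label{slower}
s\ge\sum_{V_i\text{ full}}d_i+\sum_Cb(C)c(C).
\end{equation}
The set $C$ and the vertices of $Z\setminus V_i$ adjacent to all of $C$ form a clique $L(C)$ in $G$, so
\begin{equation}\label{LC}
|L(C)|=|C|+|Z\setminus V_i|-b(C)\le r .
\end{equation}
If $q=0$, then $b(C)\ge|C|-1$ for every $C$, and \eqref{slower} gives $s\ge k$. Hence $q\ge1$.

Let $O=\{v:\gamma(v)>p(v)\}$. A full class $V_i$ has $w(V_i)\le\Delta+\gamma(V_i\cap O)$, and so
\begin{equation}\label{dfull}
d_i\ge\nu-\sum_{C\subseteq V_i}|C\cap O|\,c(C)\ge\nu-2k_i .
\end{equation}
If $q\ge3$, then $s\ge3\nu-2k\ge k$ by \eqref{nu} and \eqref{slower}. Hence $q\in\{1,2\}$.

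For a full class put $s_i=d_i+\sum_{C\subseteq V_i}b(C)c(C)$. By \eqref{slower}, $s$ is at least the sum of these $s_i$. By \eqref{LC}, a clique $C$ in a full class has $b(C)\ge|C|-q$. Call it \emph{tight} if $c(C)>0$, $C\subseteq O$ and $b(C)=|C|-q$. Every other clique in a full class has $c(C)=0$ or $|C\cap O|-b(C)\le q-1$. So \eqref{dfull} gives
\begin{equation}\label{notight}
s_i\ge\nu-(q-1)k_i\qquad\text{if $V_i$ is full and has no tight clique.}
\end{equation}

Now let $C\subseteq V_i$ be tight. Since $C\subseteq O$, we may decrease $c(C)$ and all $w(v)$ with $v\in C$ by the same small amount. This cannot decrease $\Phi$, so
\[
\sum_{v\in C}(h(v)-\mu)\le(|C|-1)(\mu-k-\tau).
\]
On the other hand, $L(C)$ is a copy of $K_r$. Hence every vertex is non-adjacent in $G_0$ to at least one vertex of $L(C)$, and every vertex of $V_i$ is non-adjacent in $G_0$ to all of $C$. It follows that $\sum_{v\in L(C)}h(v)\ge|w|+(|C|-1)w(V_i)$. As $h=\mu$ on $Z$, we get
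\[
\sum_{v\in C}(h(v)-\mu)\ge(|C|-1)(\mu-d_i)-s .
\]
The two bounds give $(|C|-1)(k+\tau-d_i)\le s<k$, and so $d_i>\tau$. Using \eqref{dfull} and \eqref{nu}, we conclude that a full class with a tight clique satisfies
\begin{equation}\label{tight}
d_i>\tau\ge\frac k2\qquad\text{and}\qquad d_i+k_i\ge\frac{d_i+\nu}2>\frac{k+2\tau-\Delta}2\ge k .
\end{equation}

Suppose that $V_1$ is the only full class. If it has no tight clique, then $s\ge\nu\ge k$ by \eqref{notight}. Otherwise $s\ge s_1\ge d_1+k_1>k$ by \eqref{tight}.

Finally, suppose that $V_1$ and $V_2$ are the full classes. If neither has a tight clique, then $s\ge2\nu-k\ge k$. If both have one, then $s\ge d_1+d_2>k$. If only $V_1$ has one, then $s\ge d_1+\nu-k_2\ge d_1+k_1>k$. Every case contradicts \eqref{sk}.
\end{proof}

For an exact result we need to take into account that class sizes are integers.

\begin{lemma}\label{integer}
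Consider a configuration in which $w\equiv1$, and $p$ and $\gamma$ take only the values $0$ and $1$. If $\mu-\frac12$ is an integer and $k+\Delta\le\mu$, then $Q_\mu(w)\ge\psi_\mu(k,\Delta)+\frac r4-1$.
\end{lemma}
\begin{proof}
Keep $p$ and $c$ fixed. Replace $w$ by an integer weighting that minimizes $Q_\mu$ subject to $w\ge\max\{p,\gamma\}$ and, among these, has the fewest free vertices. As before, the free vertices form a clique in $G_0$. Let $q$ be the number of full classes.

Suppose that $q\le3$. For each free vertex $z$, the number $h(z)$ is an integer. Changing $w(z)$ by $\frac12$ in the direction that moves $h(z)$ towards $\mu$ gives a configuration, and it lowers $Q_\mu$ by $|h(z)-\mu|-\frac14\ge\frac14$. It does not affect $h$ at the other free vertices. We do this for all $r-q$ free vertices and apply Lemma~\ref{key}, which gives $Q_\mu(w)\ge\psi_\mu(k,\Delta)+\frac{r-3}4$.

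Suppose that $V_1,\dots,V_4$ are full, and put $\nu=\mu-\Delta\ge k$. Then $\sum_{i\le4}(\mu-w(V_i))\ge4\nu-2k\ge2\nu$, so $\sum_{i\le4}(\mu-w(V_i))^2\ge\nu^2$. Each remaining class contributes at least $\frac14$ to $Q_\mu$. By Lemma~\ref{folk}, $Q_\mu(w)\ge\nu^2+2\Delta^2+\frac r4-1$. This suffices, because $\psi_\mu(k,\Delta)\le2k\nu-k^2+2\Delta^2\le\nu^2+2\Delta^2$.
\end{proof}

The next lemma supplies $c$. Triangles and fractional matchings are needed because an ordinary matching may be slightly too small.

\begin{lemma}\label{matching}
Let $I$ be a graph with $D\ge1$ edges and maximum degree $\Delta$. There is a nonnegative function $c$ on the edges and triangles of $I$ such that $\gamma$ takes only the values $0$ and $1$, and the value $k$ of $c$ satisfies $2k\in\mathbb Z$ and $D/\Delta\le k\le\lceil D/\Delta\rceil$. If $D\le\Delta^2$, we can have $k=\lceil D/\Delta\rceil$.
\end{lemma}
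\begin{proof}
Giving every edge weight $1/\Delta$ defines a fractional matching of value $D/\Delta$. By a theorem of Balinski \cite{Bal}, some maximum fractional matching consists of vertex-disjoint edges of weight $1$ and odd cycles of edges of weight $\frac12$. While its value exceeds $\lceil D/\Delta\rceil$, replace an odd cycle by a maximum matching of that cycle, or delete an edge if no odd cycle is left. This proves the first statement.

Now let $D\le\Delta^2$, and let $j$ be the matching number of $I$. If $j\ge D/\Delta$, take $\lceil D/\Delta\rceil$ disjoint edges. Otherwise $j<\Delta$. By Vizing's theorem \cite{Viz}, $E(I)$ is a union of $\Delta+1$ matchings, so $j\Delta<D\le j(\Delta+1)$ and $\lceil D/\Delta\rceil=j+1$.

The Gallai--Edmonds theorem (see \cite{LP}) partitions $V(I)$ into sets $A,U,B_1,B_2,\dots$, with $|B_i|=2\ell_i+1$, that have the following properties. Every edge leaving $U$ or some $B_i$ ends in $A$. We have $j=|A|+|U|/2+\sum_i\ell_i$. For each $v\in B_i$, some maximum matching misses $v$ and contains a perfect matching of $B_i\setminus\{v\}$.

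Since $j\Delta<D\le\Delta|A|+\Delta|U|/2+\sum_ie(I[B_i])$, some $B_i$ spans more than $\ell_i\Delta\ge\ell_i(\ell_i+1)$ edges. So some $v\in B_i$ has more than $\ell_i$ neighbors in $B_i$. In the corresponding maximum matching, $v$ is adjacent to both ends of some edge. We obtain a triangle and $j-1$ edges, all vertex-disjoint. Giving each weight $1$ yields value $j+1$.
\end{proof}

From now on $G$ satisfies \eqref{threshold}. With $m=n/(3r-1)$, this condition is equivalent to
\begin{equation}\label{F3m}
F_{3m}(G)\le3m^2 .
\end{equation}
For a weighting $w$, let $D(w)$ be the least total weight of the internal edges over all partitions into $r$ classes. This is a continuous function of $w$, and it equals $D_r(G)$ for $w\equiv1$.

Given $w$ with $D=D(w)>0$, fix a partition attaining $D$. Among the vertices of positive weight, choose $v^*$ so that the weight $\Delta$ of its neighbors in its own class is largest. Moving $v^*$ cannot improve the partition, so its neighbors have weight at least $\Delta$ in every class. The set $S=N(v^*)$ spans no $K_r$, and we can choose $p\le w$ supported on $S$ with $p(V_i)=\Delta$ for all $i$.

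Suppose that some $c$ with $\gamma\le w$ has value at least $\kappa\ge0$. Scaling $c$ down and applying Lemma~\ref{key}, we get $\psi_{3m}(\kappa,\Delta)\le F_{3m}(w)+2D$. After expanding, this becomes
\begin{equation}\label{star}
R(\kappa-m,\Delta-m)\le F_{3m}(w)-3m^2+2(D-\kappa\Delta),
\end{equation}
where
\[
R(\xi,\eta)=\begin{cases}2\eta^2-4\xi\eta-\xi^2&\text{if }\xi\le\eta,\\[2pt] \frac32(\eta^2-2\xi\eta-\xi^2)&\text{if }\xi\ge\eta.\end{cases}
\]
In particular, \eqref{star} holds for all $0\le\kappa\le D/\Delta$, because we may put $c(uv)=w(u)w(v)/\Delta$ on each internal edge $uv$.

\begin{lemma}\label{range}
Suppose that $0<D\le m^2$ and $F_{3m}(w)\le3m^2$. Then $D/\Delta\le m$. If moreover $D=m^2$, then $F_{3m}(w)=3m^2$.
\end{lemma}
\begin{proof}
If $D/\Delta>2m$, then $\Delta<m/2$, and
\[
\psi_{3m}(2m,\Delta)=6m^2-2m\Delta+\tfrac32\Delta^2>5m^2\ge F_{3m}(w)+2D,
\]
a contradiction. So $\xi=D/\Delta-m$ is at most $m$. Put $\eta=\Delta-m$. By \eqref{star},
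\[
R(\xi,\eta)\le F_{3m}(w)-3m^2\le0 .
\]
If $\xi>0$, then $(m+\xi)(m+\eta)\le m^2$ gives $\eta\le-\xi/2$, and so $R(\xi,\eta)\ge\frac38\xi^2>0$. Hence $\xi\le0$. If $D=m^2$, then $D/\Delta+\Delta\ge2m$. So $\eta\ge-\xi\ge0$ and $R(\xi,\eta)\ge0$, which forces $F_{3m}(w)=3m^2$.
\end{proof}

\begin{lemma}\label{Dm}
We have $D_r(G)\le m^2$.
\end{lemma}
\begin{proof}
Suppose not. Since $F_{3m}(w)\to\infty$ as $|w|\to\infty$, the function $F_{3m}$ attains a minimum on the closed set $W=\{w:D(w)\ge m^2\}$.

We claim that no $w$ with $D(w)>m^2$ is a minimizer. The support of $w$ induces a $K_{r+1}$-free graph that is not $r$-partite, and hence not complete multipartite. So it contains an edge $vv'$ and a third vertex $u$ adjacent to neither $v$ nor $v'$. Add $\varepsilon$ to $w(v)$ and $w(v')$, and subtract $\varepsilon$ from $w(u)$. For small $|\varepsilon|$ we stay in $W$, and $F_{3m}$ is a quadratic polynomial in $\varepsilon$ with leading coefficient $-1$. This proves the claim.

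Hence a minimizer $w$ has $D(w)=m^2$ and $F_{3m}(w)<F_{3m}(G)\le3m^2$, contradicting Lemma~\ref{range}.
\end{proof}

We return to $w\equiv1$. If $D=D_r(G)=0$, then the Tur\'an graph, which has $x=y=0$, proves the theorem. So let $D\ge1$. Take the partition, $\Delta$ and $S$ as above, and let $p$ be the indicator function of a subset of $S$ with $\Delta$ vertices in each class. Apply Lemma~\ref{matching} to the graph of internal edges to get $c$, of value $k$. There are two cases.
\begin{itemize}
\item \emph{Case 1:} $D\le\Delta^2$. Then $k$ is an integer and $k\le\Delta$. Put $(x,y)=(k,\Delta)$.
\item \emph{Case 2:} $D>\Delta^2$. Then $\sigma:=k-\Delta\ge\frac12$. Put $(x,y)=(\Delta,\lceil k\rceil)$.
\end{itemize}
In both cases $x\le y$, $k+\Delta\le x+y$ and $xy\ge k\Delta\ge D$.

\begin{lemma}\label{xy}
We have $x+4y\le5m$.
\end{lemma}
\begin{proof}
By Lemmas~\ref{range} and \ref{Dm}, $D/\Delta\le m$. If $k>m$, then \eqref{star} with $\kappa=m$ gives $R(0,\Delta-m)\le0$, so $\Delta=m$. This is impossible in Case 1, where $k\le\Delta$, and in Case 2, where $\Delta<D/\Delta\le m$. Hence $\xi=k-m\le0$. With $\eta=\Delta-m$, inequality \eqref{star} for $\kappa=k$ gives $R(\xi,\eta)\le0$.

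In Case 1 this says $2\eta^2+4|\xi|\eta\le\xi^2$. So $4\eta\le|\xi|$, which is the claim.

In Case 2 it says $\sigma^2\le2\xi^2$, so $\xi\le-\frac23\sigma$. Since $y\le k+\frac12$, we get
\[
x+4y\le5m+5\xi-\sigma+2\le5m-\tfrac{13}3\sigma+2<5m .\qedhere
\]
\end{proof}

Lemma~\ref{xy} implies $x\le m$, and hence
\[
(r-1)x+2ry=\tfrac r2(x+4y)+\big(\tfrac r2-1\big)x\le(3r-1)m=n .
\]
Therefore $\lfloor(n+x)/r\rfloor\ge x+2y$, and there is an $n$-vertex pentagonal Tur\'an graph $G^*$ with parameters $(x,y)$. By \eqref{pent}, $D_r(G^*)=xy\ge D$.

It remains to compare the numbers of edges. Let
\[
\mu=\Big\lfloor\frac{n+x}r\Big\rfloor+\frac12\ge x+2y+\frac12,\qquad \varphi(a,b)=2\mu a-a^2+2b^2-4ab .
\]
Each $n_i$ equals $\mu\pm\frac12$, so \eqref{pent} gives $F_\mu(G^*)=\varphi(x,y)+\frac r4$. Lemma~\ref{integer} and $D\le k\Delta$ give
\[
F_\mu(G)\ge\varphi(k,\Delta)-\tfrac12(k-\Delta)_+^2+\tfrac r4-1 .
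\]
In Case 1 the right side is $F_\mu(G^*)-1$. In Case 2 write $y=k+\varepsilon$ with $\varepsilon\in\{0,\frac12\}$. Then
\begin{align*}
\varphi(k,\Delta)-\varphi(\Delta,k)&=\sigma(2\mu-3k-3\Delta)\ge\sigma(\sigma+4\varepsilon+1),\\
\varphi(\Delta,y)-\varphi(\Delta,k)&=4\sigma\varepsilon+2\varepsilon^2 .
\end{align*}
It follows that $\varphi(k,\Delta)-\frac12\sigma^2-\varphi(x,y)\ge\frac12\sigma^2+\sigma-2\varepsilon^2>0$. So in both cases
\[
2\big(e(G^*)-e(G)\big)=F_\mu(G)-F_\mu(G^*)\ge-1 .
\]
The left side is an even integer, so $e(G^*)\ge e(G)$. This completes the proof of Theorem~\ref{main}.

\section{Proofs of Corollaries~\ref{curve} and \ref{error}}\label{seccor}

\begin{proof}[Proof of Corollary~\ref{curve}]
In this proof we divide $x$, $y$ and $m$ by $n$. Let $\rho=1-1/r$, so that $(2+\rho)m=1/r$. By \eqref{pent} and $\sum_in_i^2\ge(1+x)^2n^2/r$, a pentagonal Tur\'an graph satisfies
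\begin{equation}\label{Axy}
\frac{r-1}{2r}-\frac{e(G^*)}{n^2}\ge A(x,y):=\frac xr-\frac{\rho x^2}2+y^2-2xy ,
\end{equation}
with equality if all $n_i$ are equal.

Fix $\beta\in(0,m^2]$. The derivative of $A(x,\beta/x)$ with respect to $x$ has the sign of $x^3(1/r-\rho x)-2\beta^2$. The function $x^3(1/r-\rho x)$ increases strictly from $0$ to $2m^4$ on $[0,m]$. So the minimum of $A(x,\beta/x)$ over $0<x\le m$ is attained where $x(1/r-\rho x)=2y^2$, with $y=\beta/x$. At this point $\theta=x/y$ is at most $1$, and
\begin{equation}\label{opt}
y=\frac{\theta}{2r+(r-1)\theta^2},\qquad x=\theta y,\qquad \beta=\beta_r(\theta),\qquad A(x,y)=\alpha_r(\theta).
\end{equation}
For $0<\theta<1$ we have $\beta_r'(\theta)>0$ and $\alpha_r'(\theta)=(2/\theta-2)\beta_r'(\theta)>0$. So both functions are strictly increasing on $[0,1]$.

Since $\alpha_r(\theta)\le\alpha_r(1)$, Theorem~\ref{main} applies to $G$. It gives a graph $G^*$ with $x\le y$ and $x+4y\le5m$, and hence with $x\le m$ and $xy\le m^2$. If $D_r(G)>\beta_r(\theta)n^2$, then $xy=\beta_r(\theta')$ for some $\theta'\in(\theta,1]$. Thus $A(x,y)\ge\alpha_r(\theta')>\alpha_r(\theta)$, and \eqref{Axy} contradicts $e(G^*)\ge e(G)$.

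For rational $\theta$, the values in \eqref{opt} are rational and satisfy $x\le y$ and $x+2y\le(1+x)/r$. For suitably divisible $n$, they therefore define a pentagonal Tur\'an graph with all $n_i$ equal. This graph attains both bounds.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{error}]
Let $t=\alpha n^2$. If $\alpha\ge1/(9r^2)$, then F\"uredi's bound gives $D_r(G)\le t\le9r^2\alpha^2n^2$. Otherwise \eqref{threshold} holds, because $\ex(n,K_{r+1})\ge\frac{r-1}{2r}n^2-\frac r8$ and $n\ge3r^2$. Let $G^*$ be given by Theorem~\ref{main}, and put $P=xy\ge D_r(G)$. We may assume that $P\ge1$.

The least sum of squares of $r$ integers with sum $N$ grows by $2\lfloor N/r\rfloor+1\ge2N/r-1$ when $N$ grows by one. So \eqref{pent} and the AM--GM inequality give
\[
t\ge\frac{xn}r-\frac x2-\frac{x^2}2+y^2-2P\ge\frac{xn}r+y^2-3P\ge3\Big(\frac{Pn}{2r}\Big)^{2/3}-3P .
\]
With $a=2r/(3\sqrt3)$, this says $P\le a\alpha^{3/2}n^2(1+3P/t)^{3/2}$.

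F\"uredi's bound for $G^*$ gives $P\le t$, and hence $P/t\le8a\alpha^{1/2}$. By convexity, $(1+3u)^{3/2}\le1+7u$ for $0\le u\le1$. Therefore $P\le(a+56a^2\alpha^{1/2})\alpha^{3/2}n^2$, and $56a^2<9r^2$.
\end{proof}

\section{Sharpness Examples}\label{secsharp}

\begin{proof}[Proof of Theorem~\ref{sharp}]
(a) Let $m=n/(3r-1)\ge6$, and write $\ell=\lfloor m\rfloor+2=m+\varepsilon$, where $1<\varepsilon\le2$. Let $G$ be the $n$-vertex blow-up of $K_{r-2}\otimes C_5$ in which the five pentagon classes have size $\ell$ and the other classes are as equal as possible. Since $n\ge(r+3)\ell$, all classes have size at least $\ell$. Lemma~\ref{blowup} gives $D_r(G)\ge\ell^2>(m+1)^2$. Moreover,
\[
n^2-2e(G)\le15\ell^2+\frac{(n-5\ell)^2}{r-2}+\frac r4=\frac{3n^2}{3r-1}+\Big(15+\frac{25}{r-2}\Big)\varepsilon^2+\frac r4\le\frac{3n^2}{3r-1}+160+\frac r4 ,
\]
so $G$ has the required number of edges.

In a pentagonal Tur\'an graph, $n_1,n_2\ge x+2y$, and so $n+x\ge r(x+2y)-(r-2)$. Since $x\le y$, we get
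\[
(3r-1)\sqrt{xy}\le(r-1)x+2ry\le n+r-2 .
\]
Thus $D_r(G^*)=xy<(m+1)^2<D_r(G)$.

(b) Let $u=n/r$. Let $G$ be the blow-up of $K_{r-4}\otimes C_5\otimes C_5$ in which the ten pentagon classes have size $2u/5$ and the other classes have size $u$. Then $G$ is $K_{r+1}$-free and $F_u(G)=\frac45u^2$. Equivalently, $e(G)=\ex(n,K_{r+1})-\frac25u^2$. The chromatic number of $G$ is $r+2$, so Lemma~\ref{blowup} gives $D_r(G)\ge\frac8{25}u^2$.

Let $H$ be an $n$-vertex blow-up of $K_{r-2}\otimes C_5$ with $D_r(H)\ge\frac8{25}u^2$. Let $H'$ be the subgraph induced by its pentagon classes, and let $N=|V(H')|$. Then $D_2(H')\ge\frac8{25}u^2$. In particular, any two consecutive class sizes of $H'$ have product at least $\frac8{25}u^2$, so $N\ge2\sqrt2\,u$. F\"uredi's bound gives $e(H')\le N^2/4-\frac8{25}u^2$. Therefore
\[
F_u(H)\ge N^2-2e(H')-2uN+2u^2\ge\frac{(N-2u)^2}2+\frac{16}{25}u^2\ge\Big(6-4\sqrt2+\frac{16}{25}\Big)u^2>\frac45u^2 ,
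\]
and so $e(H)<e(G)$.
\end{proof}

\end{document}
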